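# Gibbard's Theorem for Approximately Strategyproof Social Decision Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voters have little reason to lie if lying barely helps them. This suggests replacing strategyproofness with $\varepsilon$-strategyproofness, which allows a voter to gain at most $\varepsilon$ in expected utility. Birrell and Pass showed for $n$ voters that this relaxation escapes Gibbard's characterization of strategyproof social decision schemes (SDSs) when $\varepsilon=\omega(1/n)$, but not when $\varepsilon=o(1/n^2)$. In this paper, we close the gap. We prove that every $\varepsilon$-strategyproof SDS on $m$ alternatives is within distance $O(m^5n\varepsilon)$ of a strategyproof SDS at every preference profile, and that the dependence on $n$ and $\varepsilon$ is optimal. No symmetry or efficiency condition is needed. If the SDS is non-imposing, it is close to a random dictatorship. Finally, we show that the distance of any SDS from strategyproofness is determined, up to a factor depending only on $m$, by how strongly groups of voters can violate localizedness and non-perversity.

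## 1 Introduction

A collective decision can only reflect the preferences of the agents if they report them truthfully. Voting rules that never reward a false report are called strategyproof, and there are very few of them. By the Gibbard-Satterthwaite theorem [6, 15], a deterministic strategyproof rule is dictatorial or has at most two possible winners. Gibbard [7] showed that randomized rules, known as social decision schemes (SDSs), fare little better. Every strategyproof SDS is a mixture of rules that listen to a single voter and rules that choose between two fixed alternatives.

A natural way out is to tolerate manipulations whose benefit is small. Birrell and Pass [1] call an SDS $\varepsilon$-strategyproof if no voter with utilities in $[0,1]$ can gain more than $\varepsilon$ by lying. For $n$ voters and a fixed number of alternatives, they obtained two opposing results. If $\varepsilon=\omega(1/n)$, every deterministic rule can be approximated by an $\varepsilon$-strategyproof SDS. If $\varepsilon=o(1/n^2)$, Gibbard's characterization remains approximately true (see also the account in [11]). This leaves open what $\varepsilon$-strategyproof SDSs look like between these ranges, and thus how much manipulability must be accepted to obtain new rules.

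In this paper, we answer this question: the threshold is $1/n$. In more detail, let $\varepsilon_i$ be the largest gain available to voter $i$ and let $m$ be the number of alternatives. We show that every SDS is within distance $O(m^5\sum_i\varepsilon_i)$ of a strategyproof one. Distance is measured by total variation at the worst profile, so no distribution of preferences is assumed. A simple example shows that the order $n\varepsilon$ cannot be improved.

Our approach builds on the way Brandt, Lederer, and Tausch [3] analyze the Condorcet domain. They fix the reports of one group of voters and describe the SDS faced by the others in Gibbard's terms. They then glue together the descriptions for different groups, using that the probability of an alternative depends only on its contour sets. We apply this scheme to approximately strategyproof SDSs. Fixing voters has an additional benefit here, because a fixed voter causes no error. The difficulty lies in the gluing: the descriptions agree only approximately, and even recursive halving of the electorate loses a factor of $\log n$. We avoid this loss with a sampling argument.

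In summary, we obtain two insights: *(i)* gains of order $o(1/n)$ allow for essentially no SDSs beyond those of Gibbard, and *(ii)* every SDS far from strategyproofness reveals this by a single change of reports of one group of voters. Table 1 compares our results with earlier ones.

## 2 Related Work

The work closest to ours is that of Birrell and Pass [1]. Besides the two results above, they give lower bounds on the parameters needed to approximate deterministic rules. To our knowledge, their result for $\varepsilon=o(1/n^2)$ is the best previous description of all $\varepsilon$-strategyproof SDSs.

Other work relaxes different assumptions. McLennan [13] and Leung, Lui, and Pass [11, 12] study anonymous SDSs that are strategyproof with respect to i.i.d. beliefs, and Carroll [4] bounds the gains from manipulating deterministic rules under such beliefs. Brandt, Lederer, and Romen [2] keep exact strategyproofness and weaken efficiency. Quantitative versions of the Gibbard-Satterthwaite theorem [5, 8, 14] show that deterministic rules are often manipulable under uniformly random preferences. They concern the frequency of manipulations and the average distance between rules, whereas we consider the size of gains and the distance at every profile.

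Finally, our gluing step is related to the stability of additive functions. Kalton and Roberts [10] proved that nearly additive set functions are close to additive ones. Their theorem suffices for a bound exponential in $m$, and we use it for Theorem 3. Our polynomial bound rests on a self-contained lemma. Its use of random cancellation is inspired by Kalton's work on quasi-linear maps [9] and by Maurey's sampling method.

## 3 Preliminaries

Let $N=\{1,\dots,n\}$ be a set of voters and $A$ a set of $m\ge3$ alternatives. A *profile* $R$ assigns a strict linear order $\succ_i$ on $A$ to each voter $i$. The *lower contour set* of $x$ is $L(\succ_i,x)=\{y\colon x\succ_i y\}$, and we write $N_{xy}(R)=\{i\colon x\succ_i y\}$. A set $S\subseteq A$ is an *upper set* of $\succ_i$ if $x\succ_i y$ for all $x\in S$ and $y\notin S$.

An *SDS* $f$ maps every profile to a lottery over $A$. We write $f(R,x)$ and $f(R,S)$ for the probabilities of an alternative $x$ and a set $S$. The *distance* between two SDSs is
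$$\operatorname{dist}(f,g)=\max_{R}\max_{S\subseteq A}|f(R,S)-g(R,S)|.$$
A *mixture* of SDSs is a convex combination whose weights do not depend on the profile.

### 3.1 Strategyproofness and Gibbard's Theorem

The *gain* of voter $i$ is
$$\varepsilon_i=\max\big(f(R',S)-f(R,S)\big),$$
where $R$ and $R'$ differ at most in the report of $i$, and $S$ is an upper set of $\succ_i$. This is the supremum of the expected benefit of a lie over all utility functions with values in $[0,1]$ that are consistent with $\succ_i$, because these functions are convex combinations of indicators of upper sets. The SDS $f$ is *$\varepsilon$-strategyproof* if $\varepsilon_i\le\varepsilon$ for all $i$, and *strategyproof* if this holds for $\varepsilon=0$. We write $\delta_I=\sum_{i\in I}\varepsilon_i$ and $\delta=\delta_N$.

Suppose that a voter moves $x$ up past the alternative $y$ directly above it. An SDS is *localized* if such a swap never changes the probability of a third alternative, and *non-perverse* if it never decreases the probability of $x$. An SDS is *unilateral* if it depends on one voter only, and a *duple* if it only ever assigns positive probability to two fixed alternatives. We use two results of Gibbard [7].

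- **(G1)** An SDS is strategyproof if and only if it is localized and non-perverse.
- **(G2)** Every strategyproof SDS is a mixture of strategyproof unilaterals and strategyproof duples.

The *dictatorship* $d_i$ always chooses the favorite of voter $i$, and a *random dictatorship* is a mixture of dictatorships. An SDS is *non-imposing* if every alternative receives probability $1$ at some profile.

### 3.2 Defects of Groups

We next measure how strongly a group can violate the conditions in (G1). The *defect* $\theta_I$ of $I\subseteq N$ is the least $\theta\ge0$ such that the following holds for all profiles $R,R'$ that agree outside of $I$ and all distinct $x,y\in A$.

- **(D1)** If $L(\succ_i,x)=L(\succ_i',x)$ for all $i$, then $|f(R,x)-f(R',x)|\le\theta$.
- **(D2)** If $R'$ arises from $R$ by some voters moving $x$ up past the adjacent alternative $y$, then $f(R',x)\ge f(R,x)-\theta$ and $|f(R',\{x,y\})-f(R,\{x,y\})|\le\theta$.

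**Lemma 1.** *For every SDS $f$ and every $I\subseteq N$, it holds that $\theta_I\le2\delta_I$. Moreover, $\theta_N\le 2\operatorname{dist}(f,g)$ for every strategyproof SDS $g$.*

**Proof.** By changing one report at a time, it suffices to prove the first claim for $I=\{i\}$. If $S$ is an upper set of both $\succ_i$ and $\succ_i'$, the definition of $\varepsilon_i$ applies in both directions, so $|f(R,S)-f(R',S)|\le\varepsilon_i$.

For (D1), we apply this to $T$ and $T\cup\{x\}$, where $T$ is the set of alternatives above $x$. For (D2), let $T$ be the set of alternatives above both $x$ and $y$. Applying the observation to $T$ and $T\cup\{x,y\}$ gives the second inequality. Since $T\cup\{x\}$ is an upper set of $\succ_i'$, we also have $f(R',T\cup\{x\})\ge f(R,T\cup\{x\})-\varepsilon_i$. Subtracting $f(R',T)\le f(R,T)+\varepsilon_i$ gives the first inequality.

In particular, all defects of a strategyproof SDS $g$ are $0$. Each inequality in (D1) and (D2) compares two probabilities, so the second claim follows. ∎

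## 4 Approximate Characterizations

We now present our results. Section 4.1 shows that approximately strategyproof SDSs are close to strategyproof ones, and Section 4.2 treats non-imposing SDSs. Section 4.3 characterizes the distance to strategyproofness in terms of defects. The full proofs of Lemmas 2 to 4 are in the appendix.

### 4.1 Results for Arbitrary SDSs

Our main theorem relies on three lemmas. Fix an SDS $f$ and an alternative $x$. By (D1), the probability of $x$ is almost determined by its lower contour sets, so we study it as a function of these sets.

A *pattern* is a vector $B=(B_1,\dots,B_n)$ of subsets of $A\setminus\{x\}$, and its *support* is $\{i\colon B_i\ne\emptyset\}$. We write $0$ for the pattern with empty support and $B+C$ for the componentwise union. The pattern $y_K$ has entry $\{y\}$ for the voters in $K$ and $\emptyset$ elsewhere. We also set $N_y(B)=\{i\colon y\in B_i\}$.

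For each $X\subseteq A\setminus\{x\}$, fix an order $\succ^X$ with $L(\succ^X,x)=X$, and let
$$h_x(B)=f\big((\succ^{B_1},\dots,\succ^{B_n}),x\big).$$
Thus, all voters outside the support of $B$ are fixed at the same order, which ranks $x$ last. We subtract one term for each pairwise comparison and call the result the *remainder*:
$$r_x(B)=h_x(B)-h_x(0)-\sum_{y\ne x}\big(h_x(y_{N_y(B)})-h_x(0)\big).$$

A function on patterns is *additive* if it has the form $\sum_i u_i(B_i)$ with $u_i(\emptyset)=0$. The first lemma shows that the remainder is nearly additive, with an error to which the fixed voters do not contribute.

**Lemma 2.** *If $B$ and $C$ have disjoint supports with union $K$, then*
$$|r_x(B+C)-r_x(B)-r_x(C)|\le24(m-1)\theta_K.$$

**Proof sketch.** When a group moves $x$ past $y$, the gain of $x$ is approximately the loss of $y$. The former depends only on the contour sets of $x$, and the latter only on those of $y$. Hence, the other voters matter only through their comparison of $x$ and $y$. This is an approximate form of Gibbard's pairwise isolation [7]. It confines the interaction of two groups to the subtracted terms. ∎

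The next lemma glues these statements about pairs of groups into a single additive function. Its bound has no further dependence on $n$.

**Lemma 3.** *Let $w_1,\dots,w_n\ge0$ have sum $W$, and let $w(B)$ be the total weight of the support of $B$. Suppose that a function $r$ on patterns satisfies*
$$|r(B+C)-r(B)-r(C)|\le w(B)+w(C)$$
*whenever $B$ and $C$ have disjoint supports. Then there is an additive function that differs from $r$ by at most $4(m+3)W$ at every pattern.*

**Proof sketch.** By duality, we must show that $r$ has similar expectations under any two distributions of patterns with the same marginals. We sample many patterns from each and cancel equal entries. The cost is logarithmic in the sample size and proportional to the weight still present. The remaining weight halves whenever the sample size quadruples, so the costs form a convergent series. ∎

An additive approximation of each remainder does not yet define an SDS. The resulting values need not sum to $1$, and they may be perverse or negative. The last lemma repairs all three problems.

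**Lemma 4.** *Suppose that each remainder $r_x$ differs from an additive function by at most $\rho$, and let $\gamma=6m^3(\rho+3m\theta_N)$. Then there is a strategyproof SDS $g$ with $g(R,x)\ge f(R,x)/(1+\gamma)$ for all $R$ and $x$. In particular, $\operatorname{dist}(f,g)\le\gamma$.*

**Proof sketch.** We first make the two terms of each pair of alternatives cancel, and make the terms of each voter telescope. Next, we assign to each pairwise term the smallest effect that each voter has on that pair, and replace the result by its monotone envelope. Finally, we add a constant and rescale. ∎

We can now prove our main result.

**Theorem 1.** *The following claims are true.*

1. *For every SDS $f$, there is a strategyproof SDS $g$ with $\operatorname{dist}(f,g)\le1600\,m^5\delta$. In particular, every $\varepsilon$-strategyproof SDS is within distance $1600\,m^5n\varepsilon$ of a mixture of strategyproof unilaterals and duples.*
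2. *For all $n\ge3$ and $\varepsilon>0$, there is an anonymous, neutral, and non-imposing $\varepsilon$-strategyproof SDS whose distance from every strategyproof SDS is at least $\min(1,n\varepsilon)/225$.*

**Proof of Claim (1).** By Lemmas 1 and 2, each remainder satisfies the assumption of Lemma 3 with $w_i=48(m-1)\varepsilon_i$. We may therefore apply Lemma 4 with
$$\rho=192(m-1)(m+3)\delta\le256m^2\delta.$$
Since $3m\theta_N\le6m\delta\le2m^2\delta$, we obtain $\gamma\le1548m^5\delta$. The second statement follows from $\delta\le n\varepsilon$ and (G2).

**Proof of Claim (2).** Let $s$ be the SDS that draws three voters independently and uniformly at random. If at least two draws have the same favorite, this alternative wins. Otherwise, the favorite of the first draw wins. If $t_z$ is the fraction of voters with favorite $z$, then
$$s(R,x)=t_x\Big(1+t_x-\sum_{z\in A}t_z^2\Big).$$

Let $d$ be the random dictatorship with equal weights, let $\lambda=\min(1,n\varepsilon/3)$, and set $f=(1-\lambda)d+\lambda s$. This SDS is anonymous, neutral, and non-imposing. A given voter is drawn with probability at most $3/n$, and $d$ is strategyproof. Hence, $f$ is $\varepsilon$-strategyproof.

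Now let $k=\lfloor n/3\rfloor$. Consider two profiles $R,R'$ in which the same $n-2k$ voters rank $x$ first and all others rank $x$ last. In $R$, these other voters all have favorite $y$. In $R'$, half of them have favorite $y$ and half have favorite $z$. Since $k/n\ge1/5$ and $t_x\ge1/3$,
$$f(R',x)-f(R,x)=2\lambda t_x(k/n)^2\ge\frac{2\lambda}{75}.$$
The contour sets of $x$ agree in both profiles, so $\theta_N\ge2\lambda/75$. By Lemma 1, every strategyproof SDS has distance at least $\lambda/75$ from $f$. ∎

For fixed $m$, the largest distance of an $\varepsilon$-strategyproof SDS from strategyproofness is thus $\Theta(\min(1,n\varepsilon))$. It tends to $0$ if and only if $\varepsilon=o(1/n)$.

**Remark 1.** Our proof gives the stronger conclusion $g\ge f/(1+1600m^5\delta)$. For every non-negative objective, such as Borda score or utilitarian welfare, $g$ therefore retains this fraction of the expected value of $f$ at every profile. Hence, upper bounds on the approximation ratios of strategyproof SDSs carry over to $o(1/n)$-strategyproof ones, up to a factor of $1+o(1)$.

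**Remark 2.** If $f$ is anonymous or neutral, $g$ can be chosen with the same property. It suffices to average $g$ over the permutations of the voters or alternatives, which preserves strategyproofness and the inequality in Remark 1.

| Gain $\varepsilon$ | Arbitrary SDSs | Non-imposing SDSs |
|---|---|---|
| $0$ | Mixtures of unilaterals and duples [7] | Random dictatorships [7] |
| $o(1/n^2)$ | Close to such mixtures [1] | Covered by the next row |
| $o(1/n)$ | *Close to such mixtures (Theorem 1)* | *Close to random dictatorships (Theorem 2)* |
| $\Omega(1/n)$ | Can be far from strategyproof ([1] for $\omega(1/n)$; *Theorem 1*) | *Can be far from strategyproof (Theorem 1)* |

**Table 1.** The structure of $\varepsilon$-strategyproof SDSs for fixed $m$ and growing $n$. Results proved here are in italics.

### 4.2 Results for Non-Imposing SDSs

We next derive a stable version of the random dictatorship theorem, in which non-imposition also needs to hold only approximately. For exactly strategyproof SDSs, results of this kind are known [2, 12]. We include the short argument that we need.

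**Theorem 2.** *Let $\beta\ge0$, and suppose that $f$ gives every alternative probability at least $1-\beta$ at some profile. Then there is a random dictatorship $d$ with $\operatorname{dist}(f,d)\le m\beta+2200\,m^6\delta$.*

**Proof.** Let $\gamma=1600m^5\delta$ and take $g$ from Theorem 1. By (G2), $g$ is a mixture of strategyproof SDSs $g_i$ that depend only on voter $i$, with weights $\lambda_i$, and of duples with total weight $\lambda$.

Let $s_i(x)$ be the largest probability that $g_i$ ever gives to $x$. By strategyproofness, it is attained whenever $i$ ranks $x$ first. Every alternative receives probability at least $1-\beta-\gamma$ from $g$ at some profile, and each duple contributes to at most two alternatives. Summing over the alternatives yields
$$m(1-\beta-\gamma)\le\sum_i\lambda_i\sum_xs_i(x)+2\lambda.$$
Since $\lambda+\sum_i\lambda_i=1$, this is equivalent to
$$(m-2)\lambda+\sum_i\lambda_i\sum_x\big(1-s_i(x)\big)\le m(\beta+\gamma).$$

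Now let $d=\sum_i(\lambda_i+\lambda/n)d_i$, and consider a profile $R$ with favorites $x_1,\dots,x_n$. Both $g(R)$ and $d(R)$ dominate the measure that puts mass $\lambda_is_i(x_i)$ on $x_i$ for each $i$. Their total variation distance is thus at most
$$\lambda+\sum_i\lambda_i\big(1-s_i(x_i)\big)\le m(\beta+\gamma).$$
Hence, $\operatorname{dist}(f,d)\le m\beta+(m+1)\gamma$, which implies the claim. ∎

The SDS in Claim (2) of Theorem 1 is non-imposing, so the dependence on $n$ and $\varepsilon$ is again optimal.

### 4.3 Results Based on Defects

For a particular SDS, the sum of the individual gains may greatly overestimate its distance from strategyproofness. Our last theorem shows that the defect of the whole electorate is always accurate.

We use the theorem of Kalton and Roberts [10]. It states that, if $v\colon2^N\to\mathbb R$ satisfies $v(\emptyset)=0$ and $|v(I\cup J)-v(I)-v(J)|\le c$ for all disjoint $I,J$, then there are numbers $u_i$ with $|v(I)-\sum_{i\in I}u_i|\le45c$ for all $I$.

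**Theorem 3.** *Every SDS $f$ satisfies*
$$\tfrac12\,\theta_N\le\min_{g\text{ strategyproof}}\operatorname{dist}(f,g)\le3400\,m^42^m\,\theta_N.$$

**Proof.** The lower bound is part of Lemma 1. For the upper bound, fix $x$ and let $c=24(m-1)\theta_N$. For non-empty $X\subseteq A\setminus\{x\}$, let $X_I$ be the pattern with entry $X$ on $I$ and $\emptyset$ elsewhere. By Lemma 2 and the theorem of Kalton and Roberts, there are numbers $u_i(X)$ with
$$\Big|r_x(X_I)-\sum_{i\in I}u_i(X)\Big|\le45c\quad\text{for all }I\subseteq N.$$

Every pattern is a sum of fewer than $2^{m-1}$ patterns of the form $X_I$ with disjoint supports. By Lemma 2, splitting them off one at a time causes an error of at most $c$ each. Thus, $r_x$ is within $\rho=46\cdot2^{m-1}c=552(m-1)2^m\theta_N$ of an additive function. Lemma 4 now gives the upper bound. ∎

## 5 Conclusion

We have determined how much manipulability is needed to escape Gibbard's theorem. For a fixed number of alternatives, every $\varepsilon$-strategyproof SDS is within distance $O(n\varepsilon)$ of a mixture of strategyproof unilaterals and duples, and this bound is tight. Approximate strategyproofness therefore yields essentially new rules exactly when gains of order $1/n$ are tolerated.

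Our bounds are optimal in $n$ and $\varepsilon$, but we do not claim that they are optimal in $m$. It remains open which dependence on $m$ is needed in Theorem 1, and whether the factor in Theorem 3 can be made polynomial.

## A Omitted Proofs

This appendix contains the full proofs of Lemmas 2 to 4.

**Proof of Lemma 2.** We write $h=h_x$ and $r=r_x$.

**Step 1.** Let $y\ne x$ and $I\subseteq K$. Let $D,D'$ be patterns supported in $K$ such that $N_y(D)=N_y(D')$, and such that $D_i=D_i'$ and $y\notin D_i$ for all $i\in I$. We show that
$$\big|\big(h(D+y_I)-h(D)\big)-\big(h(D'+y_I)-h(D')\big)\big|\le8\theta_K.\tag{1}$$

To this end, we define two profiles $P$ and $Q$.

- Voters outside of $K$ report $\succ^\emptyset$ in both.
- Each $i\in I$ reports the same order in both. In it, $x$ has lower contour set $D_i$ and $y$ is directly above $x$.
- For each $j\in K\setminus I$, the lower contour set of $x$ is $D_j$ in $P$ and $D_j'$ in $Q$. In both profiles, $y$ is last if $j\in N_y(D)$ and first otherwise.

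Let $P^+$ and $Q^+$ arise when the voters in $I$ swap $x$ and $y$. By (D1), the probabilities of $x$ at $P,P^+,Q,Q^+$ are within $\theta_K$ of $h(D)$, $h(D+y_I)$, $h(D')$, and $h(D'+y_I)$, respectively.

By (D2), $f(P^+,x)-f(P,x)$ is within $\theta_K$ of $f(P,y)-f(P^+,y)$, and the same holds for $Q$. Finally, $y$ has the same lower contour sets in $P$ and $Q$, and likewise in $P^+$ and $Q^+$. Two more applications of (D1) therefore compare its probabilities. Adding these eight errors proves (1).

**Step 2.** Define $M(B,C)=h(B+C)-h(B)-h(C)+h(0)$. By the definition of $r$,
$$r(B+C)-r(B)-r(C)=M(B,C)-\sum_{y\ne x}M\big(y_{N_y(B)},y_{N_y(C)}\big).\tag{2}$$

Enumerate $A\setminus\{x\}$, and let $B^t$ arise from $B$ by keeping only the first $t$ alternatives in every entry. Then $M(B^0,C)=0$ and $B^{m-1}=B$. Let $y$ be the $t$-th alternative, $I=N_y(B)$, and $J=N_y(C)$. Since $B^t=B^{t-1}+y_I$,
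$$M(B^t,C)-M(B^{t-1},C)=\big(h(B^{t-1}+C+y_I)-h(B^{t-1}+C)\big)-\big(h(B^t)-h(B^{t-1})\big).$$

We apply (1) with $D=B^{t-1}+C$ and $D'=B^{t-1}+y_J$. After rearranging, this shows that the expression is within $8\theta_K$ of
$$\big(h(B^t+y_J)-h(B^t)\big)-\big(h(B^{t-1}+y_J)-h(B^{t-1})\big).$$

Next, we apply (1) twice with $J$ as the swapping group, once for $(D,D')=(B^t,y_I)$ and once for $(D,D')=(B^{t-1},0)$. Hence, the last expression is within $16\theta_K$ of
$$\big(h(y_I+y_J)-h(y_I)\big)-\big(h(y_J)-h(0)\big)=M(y_I,y_J).$$
Summing over $t$ and using (2) proves the lemma. ∎

**Proof of Lemma 3.** Taking $B=C=0$ shows that $r(0)=0$.

**Step 1.** If $B$ is the sum of $2^k$ patterns $D^1,\dots,D^{2^k}$ with disjoint, possibly empty supports, then
$$\Big|r(B)-\sum_ar(D^a)\Big|\le k\,w(B).\tag{3}$$
This follows by induction on $k$. Splitting the parts into two halves costs $w(B)$, and treating both halves costs $(k-1)w(B)$ in total.

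**Step 2.** Call a pair $(\mu,\nu)$ of probability distributions over patterns *balanced* if $\Pr_\mu[B_i=X]=\Pr_\nu[B_i=X]$ for all $i$ and all $X\ne\emptyset$. Its *density* is $\max_i\Pr_\mu[B_i\ne\emptyset]$, and its *gap* is $\Gamma=\mathbb E_\mu r-\mathbb E_\nu r$.

Let $(\mu,\nu)$ be balanced with density at most $q$, and let $k\ge1$. We construct a balanced pair $(\mu',\nu')$ whose density is at most $2^{(m-1-k)/2}$ and whose gap $\Gamma'$ satisfies
$$|\Gamma-\Gamma'|\le2kqW.\tag{4}$$

Let $t=2^k-1$, and independently draw $B^1,\dots,B^t$ from $\mu$ and $C^1,\dots,C^t$ from $\nu$. For every voter $i$ and every $X\ne\emptyset$, choose by a fixed rule a maximum matching between the indices $a$ with $B^a_i=X$ and the indices $b$ with $C^b_i=X$.

Let $D^{ab}$ agree with $B^a$ and $C^b$ on the voters for whom $a$ is matched to $b$, and be empty elsewhere. Let $\hat B^a$ and $\hat C^b$ consist of the unmatched entries of $B^a$ and $C^b$. Then
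$$B^a=\hat B^a+\sum_bD^{ab}\qquad\text{and}\qquad C^b=\hat C^b+\sum_aD^{ab}$$
are sums of $2^k$ patterns with disjoint supports. When we apply (3) to all of them, the terms $r(D^{ab})$ cancel. Thus,
$$\Big|\sum_a\big(r(B^a)-r(\hat B^a)\big)-\sum_b\big(r(C^b)-r(\hat C^b)\big)\Big|\le k\Big(\sum_aw(B^a)+\sum_bw(C^b)\Big).$$
Let $\mu'$ and $\nu'$ be the distributions of $\hat B^a$ and $\hat C^b$ for uniformly random indices. Taking expectations and dividing by $t$ gives (4).

It remains to check balance and density. Fix $i$ and $X\ne\emptyset$, and let $p_X=\Pr_\mu[B_i=X]$. The numbers $Y$ and $Z$ of samples with entry $X$ on the two sides are independent and binomial with parameters $t$ and $p_X$. The numbers of unmatched samples are $\max(Y-Z,0)$ and $\max(Z-Y,0)$. Both have expectation
$$\tfrac12\,\mathbb E|Y-Z|\le\tfrac12\sqrt{2tp_X}.$$
Hence, $(\mu',\nu')$ is balanced and $\Pr_{\mu'}[B_i=X]\le\sqrt{p_X/(2t)}$. There are fewer than $2^{m-1}$ sets $X$, and $\sum_Xp_X\le1$. By the Cauchy-Schwarz inequality and $2t\ge2^k$, the new density is at most $2^{(m-1-k)/2}$.

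**Step 3.** Starting from any balanced pair, we apply Step 2 repeatedly, with $k=m-1+2j$ in round $j=1,2,\dots$. The density after round $j$ is at most $2^{-j}$. Both distributions therefore converge to the point mass on $0$, so the gaps converge to $0$. By (4), the gap of the initial pair satisfies
$$|\Gamma|\le\sum_{j\ge1}2(m-1+2j)\,2^{1-j}\,W=4(m+3)W.$$

**Step 4.** The additive functions form a linear space. By linear programming duality, the distance of $r$ from this space in the maximum norm is the largest value of $\sum_B\sigma(B)r(B)$, where $\sigma$ is orthogonal to all additive functions and $\sum_B|\sigma(B)|\le1$.

Take the positive and negative parts of such a $\sigma$, and complete each to a probability distribution by adding mass at $0$. The resulting pair is balanced because the indicator of $B_i=X$ is additive for $X\ne\emptyset$. Since $r(0)=0$, its gap is $\sum_B\sigma(B)r(B)$. Step 3 thus proves the lemma. ∎

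**Proof of Lemma 4.** Let $\theta=\theta_N$ and $\eta=\rho+3m\theta$. We construct a sequence of real-valued approximations of $f$.

**Step 1: Making the pairwise terms cancel.** By (D1) and the assumption, there are constants $c_x$ and functions $u_{ix}$ such that $f(R,x)$ is within $\rho+\theta$ of
$$c_x+\sum_iu_{ix}\big(L(\succ_i,x)\big)+\sum_{y\ne x}h_x\big(y_{N_{xy}(R)}\big).$$

Fix distinct $x,y$. Let $P_K$ be the profile in which all voters rank $A\setminus\{x,y\}$ on top in a fixed order, and exactly the voters in $K$ prefer $x$ to $y$. By (D1), $h_x(y_K)+h_y(x_{N\setminus K})$ is within $2\theta$ of $f(P_K,\{x,y\})$. By (D2), the latter is within $\theta$ of the constant $f(P_\emptyset,\{x,y\})$.

Choose an orientation $(x,y)$ for each unordered pair, and define $p_{xy}(K)=h_x(y_K)$ and $p_{yx}(K)=-p_{xy}(N\setminus K)$. Then $p_{yx}(K)$ is within $3\theta$ of $h_y(x_K)$ up to an additive constant. After absorbing these constants into the $c_x$, the function
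$$F_1(R,x)=c_x+\sum_iu_{ix}\big(L(\succ_i,x)\big)+\sum_{y\ne x}p_{xy}\big(N_{xy}(R)\big)$$
satisfies $|F_1-f|\le\eta$. Moreover, the pairwise terms cancel in $\sum_xF_1(R,x)$.

**Step 2: Making the values sum to 1.** Let $a_i(\succ)=\sum_xu_{ix}(L(\succ,x))$ and $\omega_i=\max a_i-\min a_i$. The sum
$$\sum_xF_1(R,x)=\sum_xc_x+\sum_ia_i(\succ_i)$$
is within $m\eta$ of $1$ for all $R$. Since the reports can be chosen independently, $\sum_i\omega_i\le2m\eta$.

For every $X\subseteq A$, fix a linear order $\rhd_X$ on $X$ and let
$$G_i(X)=\sum_{z\in X}u_{iz}\big(\{z'\in X\colon z\rhd_Xz'\}\big).$$
Using another order on $X$ changes this sum by at most $\omega_i$, as one sees by placing $A\setminus X$ above both orders in the same way. For $x\notin X$, we apply this to the order on $X\cup\{x\}$ that puts $x$ above $\rhd_X$. This gives
$$\big|u_{ix}(X)-\big(G_i(X\cup\{x\})-G_i(X)\big)\big|\le\omega_i.$$

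We now replace each $u_{ix}(X)$ by $G_i(X\cup\{x\})-G_i(X)$, which changes $F_1$ by at most $2m\eta$. The sum over all alternatives then telescopes to the constant $\sum_xc_x+\sum_iG_i(A)$. This constant is the value of $\sum_xF_1(R,x)$ when all voters report $\rhd_A$, so it is within $m\eta$ of $1$. Shifting each $c_x$ by at most $\eta$ yields a function $F_2$ with
$$\sum_xF_2(R,x)=1\qquad\text{and}\qquad|F_2-f|\le\eta_2:=(2m+2)\eta.$$
It is localized because $F_2(R,x)$ depends only on the lower contour sets of $x$.

**Step 3: Restoring non-perversity.** Fix an oriented pair $(x,y)$. For $T\subseteq A\setminus\{x,y\}$, let
$$\kappa_i(T)=G_i(T\cup\{x,y\})-G_i(T\cup\{y\})-G_i(T\cup\{x\})+G_i(T).$$
Suppose that voter $i$ ranks $y$ directly above $x$, that $T$ is the set below both, and that $K=N_{xy}(R)$. If $i$ swaps the two alternatives, $F_2(\cdot,x)$ changes by
$$\kappa_i(T)+p_{xy}(K\cup\{i\})-p_{xy}(K).\tag{5}$$

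Let $T_i$ minimize $\kappa_i$, and define $e(K)=p_{xy}(K)+\sum_{i\in K}\kappa_i(T_i)$. For $K\subseteq K'$, consider a profile with $N_{xy}(R)=K$ in which each $i\in K'\setminus K$ ranks $y$ directly above $x$, with $T_i$ below both. When all these voters swap, $F_2(\cdot,x)$ changes by exactly $e(K')-e(K)$. By (D2),
$$e(K')-e(K)\ge-\theta-2\eta_2.$$
The function $\bar e(K)=\max_{J\subseteq K}e(J)$ is therefore monotone and satisfies $0\le\bar e-e\le\theta+2\eta_2$.

For every $K$, we add $\bar e(K)-e(K)$ to $p_{xy}(K)$ and subtract it from $p_{yx}(N\setminus K)$. This turns (5) into
$$\kappa_i(T)-\kappa_i(T_i)+\bar e(K\cup\{i\})-\bar e(K)\ge0.$$
The modification preserves localizedness and the sum of the values, and it does not affect swaps of other pairs. In particular, the reverse swap cannot decrease the value of $y$.

Doing this for all pairs yields a localized and non-perverse function $F_3$ whose values sum to $1$. Moreover,
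$$|F_3-f|\le\eta_2+(m-1)(\theta+2\eta_2)\le2m\eta_2\le6m^2\eta=\gamma/m.$$

**Step 4: Restoring non-negativity.** Finally, define
$$g(R,x)=\frac{F_3(R,x)+\gamma/m}{1+\gamma}.$$
These values sum to $1$ and satisfy $g(R,x)\ge f(R,x)/(1+\gamma)\ge0$, so $g$ is an SDS. It is localized and non-perverse, and hence strategyproof by (G1). The inequality also gives $f(R,S)-g(R,S)\le\gamma$ for every $S\subseteq A$. Applying this to complements shows that $\operatorname{dist}(f,g)\le\gamma$. ∎
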